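\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Expect}{\mathbb{E}}
\newcommand{\Var}{\mathcal{V}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Lap}{\mathcal{L}}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\title{Glauber dynamics for list colourings of graphs of bounded clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Glauber dynamics on the $(\Delta+2)$-colourings of a graph of maximum degree $\Delta$ was recently shown to mix in polynomial time. The same is conjectured for list colourings in which each vertex $v$ has its own list of $\deg(v)+2$ colours. Let $N$ be the total size of the lists. For all graphs of bounded clique number, triangle-free graphs for instance, and with no restriction on the degrees, we prove that the mixing time is polynomial in $N$ under either of two conditions:
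\begin{itemize}
\item each vertex $v$ has at least $\deg(v)+C\log N$ colours, for a constant $C$,
\item each vertex has at least $\Delta+2$ colours.
\end{itemize}
For lists of size $\deg(v)+2$ on any graph of clique number $\omega$, we prove the bound $N^{\bigO(1)}(\Delta+2)^{\bigO(\log\omega+\log\log N)}$.
\end{abstract}

\section{Introduction}

One step of the Glauber dynamics picks a random vertex and a random colour from its list, and gives this colour to the vertex unless a neighbour already has it. The basic question is how many colours make this chain mix in polynomial time. Lists are the natural setting for the question, since conditioning on the colours of some vertices turns an ordinary colouring problem into a list colouring problem.

\paragraph{Known results}
For ordinary $k$-colourings, Jerrum~\cite{Jer95} proved rapid mixing when $k>2\Delta$, and conjectured that $\Delta+2$ colours suffice. Vigoda~\cite{Vig00} reached $\frac{11}{6}\Delta$. For large $\Delta$, Yang~\cite{Yan26} reached $(1+1/e+\varepsilon)\Delta$ and Boban et al.~\cite{BCF26} reached $(1+\varepsilon)\Delta$. Mizgerd~\cite{Miz26} has now proved the conjecture, with an exponent independent of $\Delta$. He also reports an independent proof by Shao and Shi. The local form of the problem was stated by Cambie, Cames van Batenburg, Cranston, van den Heuvel and Kang.

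\begin{conjecture}[\cite{CCC25}]
\label{conj}
If $|L(v)|\ge\deg(v)+2$ for every vertex $v$, then the Glauber dynamics on the $L$-colourings is rapidly mixing.
\end{conjecture}

Heinrich~\cite{Hei20} proved this statement for graphs of bounded treewidth. It also holds with $\deg(v)+3$ colours when the degrees are bounded and the girth is large~\cite{CLMM23}. The result of~\cite{BCF26} covers lists for which $|L(v)|-\deg(v)$ is large and is at least a constant fraction of the \emph{total} number of colours.

Mizgerd's proof has two parts. The first bounds the spectral gap of a chain which flips Kempe chains that are trees. This part carries over to lists, and we rely on it. The second part compares that chain with the Glauber dynamics. A direct comparison loses a factor $\Delta^{\bigO(\log\Delta)}$, and his refined comparison averages over a common palette of about $\Delta$ colours. With lists there is no such palette, and list sizes can range over many scales.

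\paragraph{Our contribution}
Let $N=\sum_v|L(v)|$. Our main result, Theorem~\ref{thm+poly}, gives mixing time $N^{C}$, where $C$ depends only on the clique number. It applies if every list has at least $\deg(v)+C\log N$ colours, and also if every list has at least $\Delta+2$ colours. So for graphs of bounded clique number, Jerrum's conjecture holds for arbitrary lists, and Conjecture~\ref{conj} holds up to an additive logarithmic term. These graphs include those of bounded treewidth, degeneracy or chromatic number, and all triangle-free graphs.

Under the exact hypothesis of Conjecture~\ref{conj}, Theorem~\ref{thm+almost} gives mixing time $N^{\bigO(\log\log N)}$ on these graphs, and proves the conjecture for them when $\Delta\le N^{1/\log\log N}$. We do not prove the conjecture in full.

The main new tool is a way of removing a vertex $v$. Revealing the colour of $v$ typically costs each neighbour one edge and one colour, which gains nothing. Instead we forget the colour of $v$, and reveal one neighbour whose colour is repeated around $v$ or lies outside $L(v)$. This writes the distribution as an exact mixture of smaller instances, in which on average most neighbours of $v$ have \emph{one more spare colour}. The operation was suggested by the treatment of vertices of degree two in~\cite{Miz26}. It is a localization scheme in the sense of Chen and Eldan~\cite{CE22}. The induction built on it is in the tradition of~\cite{LY93,Hei20,BCF26}.

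\paragraph{Organisation}
Section~\ref{sec+prelim} sets up the notation and the tools used in both proofs. Section~\ref{sec+almost} treats lists of size $\deg+2$. Section~\ref{sec+poly} proves the polynomial bounds.

\section{Preliminaries}
\label{sec+prelim}

\subsection{Graph Theory}

An \emph{instance} $I=(G,L)$ is a graph with lists in which every vertex has \emph{slack} $s_v=\ell_v-\deg(v)\ge2$, where $\ell_v=|L(v)|$. We write $n$ for its number of vertices and $\Omega=\Omega(I)$ for its set of proper $L$-colourings. Any two of these colourings are joined by a sequence of single-vertex recolourings~\cite{Jer95,CCC25}. The set $A_v(\sigma)$ consists of the colours of $L(v)$ that $\sigma$ does not use on the neighbourhood $N(v)$. Its size $a_v(\sigma)$ is at least $s_v$.

We fix integers $N\ge\omega\ge2$, and only consider instances with $\sum_v\ell_v\le N$ and clique number at most $\omega$. In particular $n\le N/2$. We put $\theta=48\omega$. Implicit constants, including the exponent in $\poly(N)$, are absolute, and $\log$ is in base $2$.

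The instance $G-v$ keeps the lists of $I$. \emph{Pinning} $v$ to $c\in L(v)$ gives the instance $I^{v,c}$, in which $v$ is deleted and $c$ is removed from the lists of its neighbours. Neither operation decreases any slack.

Let $\alpha$ be a pair of colours. An \emph{$\alpha$-tree} of $\sigma$ is a component $T$ of the subgraph induced by the colours of $\alpha$, such that $T$ is a tree and $\alpha\subseteq L(v)$ for all $v\in T$. Exchanging the two colours on $T$ gives a colouring $\sigma^T$, and the pair $\{\sigma,\sigma^T\}$ is a \emph{flip}. At most one flip from $\sigma$ gives a prescribed new colour to a prescribed vertex, so $\sigma$ lies in at most $N$ flips. We write $s(T)=\sum_{v\in T}s_v$.

\subsection{Markov Chains and Glauber Dynamics}

The Glauber dynamics moves between two colourings that differ only at $v$ with probability $1/(n\ell_v)$. All norms and inner products use the counting measure. For $f:\Omega\to\mathbb R$ with mean $\bar f$, let
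\[
\Var(f)=\sum_\sigma(f(\sigma)-\bar f)^2,\qquad
\En_v(f)=\sum_{\{\sigma,\sigma'\}}(f(\sigma)-f(\sigma'))^2,\qquad \En=\sum_v\En_v,
\]
where the second sum is over the pairs that differ only at $v$. We write $\nabla f$ for the difference of $f$ across a pair.

We say that $I$ has \emph{Poincar\'e constant} $M\ge1$ if $\Var(f)\le M\En(f)$ for all $f$. The spectral gap is then at least $1/(MN^2)$. The chain holds with probability at least $1/N$, and $|\Omega|\le2^N$, so its mixing time is at most $\poly(N)M$ (see~\cite{LP17}). The same holds for the heat-bath version, whose transition probabilities are larger.

Pinning $v$ decomposes the two forms as
\begin{equation}
\label{eq+pin}
\Var(f)=\pi_v(f)+\sum_c\Var_{I^{v,c}}(f),\qquad \sum_c\En_{I^{v,c}}(f)=\En(f)-\En_v(f),
\end{equation}
where $\pi_v(f)=\|f_v\|^2=\langle f,f_v\rangle$ and $f_v(\sigma)=\Expect[f\mid\sigma(v)]-\bar f$.

\subsection{Bounds on the number of available colours}

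The next lemma is related to the bound on the mean of $a_v$ in terms of the chromatic number in~\cite{Hei20}, and to the availability estimates of~\cite{Miz26}.

\begin{lemma}
\label{lem+avail}
In a uniform colouring, $\Pr[a_v\le\ell_v/\theta]\le2^{1-\ell_v/\theta}$ and $\Expect[1/a_v]\le2\theta/\ell_v$.
\end{lemma}
\begin{proof}
Write $\ell=\ell_v$, and let $Z_j$ count the colourings of $G-v$ with $a_v=j$. We show that $Z_{j+1}\ge2Z_j$ for $j\le2\ell/\theta$. Since $\Pr[a_v=j]$ is proportional to $jZ_j$, this gives the first bound. The second follows from it, using $a_v\ge2$ and $2^{-x}\le1/x$.

Take a colouring $\eta$ of $G-v$ with $a_v=j$. Call a neighbour of $v$ \emph{solo} if its colour is in $L(v)$ and appears only once on $N(v)$. There are at least $\ell-2j$ solo neighbours, and at most $2(j-2)$ others. Let $\lambda_y=1/a_y\le1/3$, with $A_y$ computed in $G-v$. Each of the following moves increases $a_v$ by exactly one.
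\begin{enumerate}
\item Recolour a solo neighbour $y$ with a colour outside $A_v$. This move has weight $\lambda_y$.
\item Recolour two non-adjacent solo neighbours $y,y'$ with the same colour of $A_v$. This move has weight $\lambda_y\lambda_{y'}$.
\end{enumerate}
The weights are the same when computed after the move. Hence a colouring with $a_v=j+1$ receives weight at most $2j$ from the first kind and at most $j$ from the second.

We claim that $\eta$ sends weight at least $\ell/4$. The recolourings of single solo neighbours have total weight at least $\frac23(\ell-2j)\ge\ell/2$. So we may assume that $X=\sum_{c\in A_v}X_c\ge\ell/4$, where $X_c$ is the sum of $\lambda_y$ over the solo $y$ with $c\in A_y$. By the Motzkin--Straus inequality~\cite{MS65}, the ordered adjacent pairs among these $y$ have weight at most $(1-1/\omega)X_c^2$. The moves of the second kind therefore have weight at least
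\[
\frac12\sum_{c\in A_v}\Big(\frac{X_c^2}{\omega}-X_c\Big)\ge\frac12\Big(\frac{X^2}{j\omega}-X\Big)\ge X.
\]
This proves the claim. Thus $3jZ_{j+1}\ge\ell Z_j/4$, as required.
\end{proof}

\begin{corollary}
\label{cor+marginal}
If $\sum_{u\in N(v)}1/\ell_u\le2$, then $\Pr[\sigma(v)=c]\ge2^{-8\theta}/N$ for every $c\in L(v)$.
\end{corollary}
\begin{proof}
Start from $G-v$, which has at least $|\Omega|/N$ colourings. As in~\cite{Hei20}, remove $c$ from the lists of the neighbours of $v$ one at a time. The step at $u$ loses a fraction $x\le\Expect[1/a_u]\le\min(1/2,2\theta/\ell_u)$ of the colourings, and $1-x\ge4^{-x}$.
\end{proof}

\subsection{Mixing time upper bounds}

\paragraph{Tree flips.}
Give each vertex a positive mass, and let $m(T)$ be the total mass of $T$. For a fixed pair $\alpha$, the flips of $\alpha$-trees partition the colourings into hypercubes. The Fourier characters $\chi_S$ of such a cube are indexed by the sets $S$ of $\alpha$-trees. For $S\ne\emptyset$, let $T_S$ be a tree of least mass in $S$, with ties broken by a fixed order on vertex sets. Let $\Lap_\alpha$ be the operator that multiplies $\chi_S$ by $1/m(T_S)$ and kills $\chi_\emptyset$. We write $f_S$ for the component of $f$ along $\chi_S$. The symbol $\sum_{\alpha,S}$ denotes a sum over all pairs, cubes and non-empty sets $S$.

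\begin{proposition}[Proposition 2.4 and Observation 2.3 of~\cite{Miz26}]
\label{prop+three}
Consider the proper $3$-colourings of a $3$-colourable graph $H$ with positive masses. Mark any set of vertices, and use only the trees without marked vertices in the definitions above. Let $b(T)=\frac12\sum_{v\in T}(3-\deg_H(v))$. Then, for every $f$,
\[
\Big\|\sum_\alpha\Lap_\alpha f\Big\|^2\ge\sum_{\alpha,S}\frac{b(T_S)}{m(T_S)^2}\|f_S\|^2.
\]
\end{proposition}

The following is Mizgerd's spectral gap theorem, with his proof adapted to lists.

\begin{proposition}
\label{prop+tree}
In every instance, $\Var(f)\le\sum_{\text{flips}}(\nabla f)^2/s(T)$ for all $f$.
\end{proposition}
\begin{proof}
Use the masses $s_v$, and put $\Lap=\sum_\alpha\Lap_\alpha$. Fix a triple $\Gamma$ of colours, the set $U$ of vertices coloured from $\Gamma$, and the colours outside $U$. Form $H$ from $G[U]$ by adding a marked triangle $(z_i)_{i\in\Gamma}$, and joining $v$ to $z_i$ whenever $i\notin L(v)$. We apply Proposition~\ref{prop+three} to functions supported on the colourings in which each $z_i$ has colour $i$.

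Let $T$ be an $\alpha$-tree and $\Gamma=\alpha\cup\{i\}$. Then $b(T)=1+\frac12(n_i-e_i)$, where $n_i$ counts the vertices of $T$ with $i$ in their list, and $e_i$ counts the edges from $T$ to vertices of colour $i$. As $T$ has $|T|-1$ edges, $\sum_{i\notin\alpha}(n_i-e_i)=s(T)-2$. The operators of two disjoint pairs commute and are positive semidefinite, so
\begin{align*}
\|\Lap f\|^2&\ge\sum_\alpha\|\Lap_\alpha f\|^2+\sum_\Gamma\Big(\Big\|\sum_{\alpha\subset\Gamma}\Lap_\alpha f\Big\|^2-\sum_{\alpha\subset\Gamma}\|\Lap_\alpha f\|^2\Big)\\
&\ge\sum_{\alpha,S}\frac{1+\frac12(s(T_S)-2)}{s(T_S)^2}\|f_S\|^2=\frac12\langle f,\Lap f\rangle.
\end{align*}
Single-vertex recolourings are flips, so the kernel of $\Lap$ consists of the constants. Hence $\Var(f)\le2\langle f,\Lap f\rangle$. To finish, note that in each cube $\sum_{S\ni T}\|f_S\|^2$ is half the sum of $(\nabla f)^2$ over the flips of $T$.
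\end{proof}

\paragraph{Removing an error term.}
Our arguments discard rare colourings. They therefore give weak Poincar\'e inequalities (see~\cite{RW01}) of the form
\begin{equation}
\label{eq+weak}
\Var(f)\le M\En(f)+\kappa|\Omega|\quad\text{for all }f:\Omega\to[0,1],\qquad\text{where }\kappa=\frac{2^{-8\theta}}{16N^2}.
\end{equation}

\begin{lemma}
\label{lem+upgrade}
Pin the vertices of $I$ one after another, where the next vertex may depend on the earlier colours. Suppose that every instance that arises satisfies~\eqref{eq+weak}, and that the vertex $v$ pinned in it has $\sum_{u\in N(v)}1/\ell_u\le2$. Then $I$ has Poincar\'e constant $N^2M$.
\end{lemma}
The condition on $v$ always holds for a vertex with a smallest list.
\begin{proof}
Consider one of these instances and any real function $f$. Let $H_t$ be the heat flow on the recolouring graph started from $H_0=f_v$, so that $\frac{d}{dt}\|H_t\|^2=-2\En(H_t)$. By Corollary~\ref{cor+marginal} and the maximum principle, $|\Omega|\max H_t^2\le2^{8\theta}N\|f_v\|^2$. Rescaling~\eqref{eq+weak} gives $\|H_t\|^2\le M\En(H_t)+\|f_v\|^2/(4N)$. Hence $\|H_t\|^2\le\|f_v\|^2/(2N)$ at time $t=NM$. For this $t$,
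\[
\|f_v\|^2\le\int_0^t\sqrt{\En(f)\En(H_{t'})}\,dt'+\langle f,H_t\rangle
\le\|f_v\|\Big(\sqrt{t\En(f)/2}+\sqrt{\Var(f)/(2N)}\Big).
\]
So $\pi_v(f)\le NM\En(f)+\Var(f)/N$. Summing over the $n$ rounds of pinning with~\eqref{eq+pin}, we obtain $\Var(f)\le nNM\En(f)+\frac nN\Var(f)$ in $I$. Since $n\le N/2$, the lemma follows.
\end{proof}

\section{Lists of size $\deg+2$}
\label{sec+almost}

This section proves the following bound, which needs no further hypothesis on the lists.

\begin{theorem}
\label{thm+almost}
For every instance, the Poincar\'e constant and the mixing time of the Glauber dynamics are at most $\poly(N)\cdot(\Delta+2)^{\bigO(\log(\omega\log N))}$.
\end{theorem}

We first show that flips of small trees suffice, and then that the Glauber dynamics can simulate them.

\begin{lemma}
\label{lem+small}
For every $f$, we have $\Var(f)\le16N\sum_{\text{flips},\ |T|\le2\Delta+4}(\nabla f)^2$.
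\end{lemma}

\begin{lemma}
\label{lem+simulate}
For every integer $m\ge\omega$ there is $\nu=\bigO(\log m)$ such that, for all $f:\Omega\to[0,1]$,
\[
\sum_{\text{flips}}|T|^{-\nu-1}(\nabla f)^2\le\poly(N)\big(\En(f)+2^{-m}|\Omega|\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm+almost}]
The two lemmas give $\Var(f)\le M(\En(f)+2^{-m}|\Omega|)$ with $M=\poly(N)(2\Delta+4)^{\nu+1}$. Take $m=\lceil c\,\omega\log^2N\rceil$ for a large constant $c$, so that $M2^{-m}\le\kappa$. Then~\eqref{eq+weak} holds for $I$ and all its pinnings, and Lemma~\ref{lem+upgrade} applies.
\end{proof}

\subsection{Proof of Lemma~\ref{lem+small}}

We start with a spectral independence bound in the sense of~\cite{ALO20}. Let $F=\sum_vf_v$ and $S=\sum_v\pi_v(f)=\langle f,F\rangle$. By Cauchy--Schwarz, a flip of $T$ satisfies $(\nabla F)^2/s(T)\le\sum_{v\in T}(\nabla f_v)^2/s_v$. Each colouring lies in at most $\ell_v$ flips that change $v$. Proposition~\ref{prop+tree} therefore gives
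\[
\Var(F)\le\sum_v\frac{2\ell_v}{s_v}\|f_v\|^2\le(\Delta+2)S.
\]
Since $S^2\le\Var(f)\Var(F)$, we get $S\le(\Delta+2)\Var(f)$.

Now select each vertex independently at rate $1$. Let $V(t)$ be the expected sum of the variances $\Var$ of $f$ over all pinnings of the vertices selected by time $t$. By~\eqref{eq+pin} and the bound on $S$ in the pinned instances, $V'\ge-(\Delta+2)V$. A flip of a pinned instance is a flip of $I$ whose tree has no selected vertex. So Proposition~\ref{prop+tree} gives
\[
e^{-(\Delta+2)t}\Var(f)\le V(t)\le\sum_{\text{flips}}e^{-t|T|}(\nabla f)^2.
\]
Choose $t$ with $e^{(\Delta+2)t}=8N$. As $\sum_{\text{flips}}(\nabla f)^2\le2N\Var(f)$, the trees with $|T|>2\Delta+4$ contribute at most $\Var(f)/(32N)$. The lemma follows.\qed

\subsection{Proof of Lemma~\ref{lem+simulate}}

There are at most $N^2$ pairs of colours, so we fix one pair $\alpha$. As in~\cite{Hei20,Miz26}, we cut a tree by moving one of its vertices to a third colour. Let $R_v=A_v\setminus\alpha$ and $\lambda_v=1/|R_v|$. To \emph{park} $v$ is to recolour it from $R_v$. If $v$ lies in an $\alpha$-tree $T$, then $|R_v|\ge\deg_T(v)$.

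The congestion of the simulation depends on how many vertices could be the parked one. Let $Q$ be an $\alpha$-tree of a colouring $\zeta$, with maximum degree at most $m$. A vertex $v$ is a \emph{connector} for $Q$ if:
\begin{itemize}
\item $\zeta(v)\notin\alpha$, $\alpha\subseteq L(v)$, and $\lambda_v\le2\theta m/\ell_v$;
\item $v$ has at most $m$ neighbours with colours in $\alpha$, and they lie in distinct $\alpha$-trees, called the \emph{arms} of $v$;
\item one arm is $Q$, and two other arms have at least $|Q|$ vertices each.
\end{itemize}
The connector has weight $\lambda_v$. It is \emph{aligned} if these neighbours all have the same colour. If many connectors are aligned, it is unlikely that none of them has joined $Q$. The next claim makes this precise.

\begin{claim}
\label{claim+poisson}
Let $M=c\,\theta m^5$ for a large constant $c$. Fix a vertex $x$ and an integer $p$. At most $2^{-m}|\Omega|$ colourings have such a tree $Q\ni x$ with $|Q|=p$ whose aligned connectors weigh at least $M$ in total.
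\end{claim}
\begin{proof}
Let $\zeta$ be such a colouring. For a connector $v$, the adjacent connectors with lists of size at least $\ell_v$ weigh at most $2\theta m$. Sample $m$ aligned connectors independently, in proportion to their weights. Two given samples are equal or adjacent with probability at most $2(1+2\theta m)/M\le1/m^2$. Hence
\[
\sum_U\prod_{v\in U}\lambda_v\ge\frac{M^m}{2\,m!},
\]
where $U$ ranges over the independent sets of $m$ aligned connectors. Give each $v\in U$ the colour of $\alpha$ that its neighbours do not use, and call the result $\sigma$. Each pair $(\sigma,U)$ arises from at most $\prod_{v\in U}|R_v|$ colourings $\zeta$. We show that each $\sigma$ arises with at most $2\cdot9^m(2m+1)^{4m}$ sets $U$. The fraction of colourings in the claim is then at most $4\big(9m(2m+1)^4/M\big)^m\le2^{-m}$.

Let $H$ be the component of $x$ in the subgraph that $\sigma$ colours with $\alpha$. For each possible $U$, the components of $H-U$ are the arms. The graph $H[Q\cup U]$ is a tree in which the vertices of $U$ are leaves, and its vertices have degree at most $2m$ in $H$. Choose two arms other than $Q$, of size at least $p$, for each $v\in U$. Say that a vertex set $W$ \emph{suits} $U$ if it avoids $Q$ and meets all the chosen arms. A random set of density $1/(2p)$ suits $U$ with probability at least $\frac12\cdot3^{-2m}$. So it is enough to show that a fixed $W$ suits at most $(2m+1)^{4m}$ sets $U$.

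Obtain $H'$ from $H$ by repeatedly deleting leaves outside $W\cup\{x\}$. Call $x$ and the vertices whose degree in $H'$ is not $2$ \emph{nodes}. If $W$ suits $U$, then each $v\in U$ has three internally disjoint paths to $W\cup\{x\}$, so it is a node. The part of $H'$ inside $Q\cup U$ is a tree containing $x$, whose leaves other than $x$ are exactly the vertices of $U$. Its vertices in $Q$ have the same degree in this tree as in $H'$. It therefore contains at most $2m$ nodes. A depth-first traversal from $x$ describes it in at most $4m$ steps. Each step either backtracks, or follows one of at most $2m$ edges until the next node. This determines $U$.
\end{proof}

Call a colouring \emph{typical} if $a_v>\ell_v/(\theta m)$ for all $v$, and all its $\alpha$-trees have maximum degree at most $m$. Each condition fails at a given $v$ with probability at most $2^{1-m}$. For the first, failure forces $\ell_v/\theta\ge m$, and Lemma~\ref{lem+avail} applies. For the second, park $v$ and flip any subset of the resulting pieces. This gives at least $2^m$ colourings, and each of them arises at most twice.

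Let $\Phi$ be the sum of $|T|^{-\nu-1}(f(\sigma)-f(\sigma^T))^2$ over all $\sigma$ and all $\alpha$-trees $T$ of $\sigma$. The atypical $\sigma$ contribute at most $\poly(N)2^{-m}|\Omega|$, and the trees with one vertex at most $2\En(f)$. For each other term we build a random path from $\sigma$ to $\sigma^T$. If $|T|=2$, park one vertex, recolour the other, and give the first its final colour.

Suppose that $|T|\ge3$. From a centroid of $T$, enter its two largest branches, and in each keep moving into a largest subtree until a leaf is reached. This gives a \emph{spine} $v_0,\dots,v_{k+1}$. If a side branch $Q$ is attached at $v_i$, then two other components of $T-v_i$ have at least $|Q|$ vertices. In particular $|Q|\le|T|/3$. For $i=1,\dots,k$:
\begin{enumerate}
\item park $v_i$ on a uniform colour of $R_{v_i}(\sigma)$ other than the current colour of $v_{i-1}$;
\item give $v_{i-1}$ its final colour;
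\item flip the side branches at $v_i$, in increasing order of their least vertices in a fixed ordering of the vertex set.
\end{enumerate}
Finally give $v_{k+1}$ and then $v_k$ their final colours. Each parking colour of $v$ has probability at most $2\lambda_v$.

Suppose that step $j$ changes $n_j$ vertices, and changes $f$ by $d_j$. Then $\sum_jn_j\le2|T|$, so by Cauchy--Schwarz
\begin{equation}
\label{eq+path}
|T|^{-\nu-1}(f(\sigma)-f(\sigma^T))^2\le2|T|^{-\nu}\sum_jd_j^2/n_j.
\end{equation}
An intermediate colouring and its one or two parked vertices determine $T$, and determine $\sigma$ up to two choices. So the steps that are not flips of side branches contribute $\poly(N)\En(f)$ in total. For the same reason, the flip of $Q$ from a colouring $\zeta$ is used with total probability at most $4\Lambda(\zeta,Q)$. Here $\Lambda(\zeta,Q)\le N$ is the total weight of the vertices that can be the parked vertex at this step. All of them are connectors for $Q$.

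Call $(\zeta,Q)$ \emph{heavy} if $\Lambda(\zeta,Q)\ge8m^2M$. Let $x$ be the least vertex of $Q$. Let $Y$ be the symmetric difference of $\{y:y<x\}$ and a random set $Y'$ of density $1/m$. Obtain $\zeta^Y$ by flipping every $\alpha$-tree whose least vertex is in $Y$. A possible parked vertex $v$ is aligned in $\zeta^Y$ if $Y'$ avoids the least vertices of its side branches, and makes the right choice on its two other arms. This has probability at least $1/(4m^2)$. So for a heavy pair, the aligned connectors of $Q$ in $\zeta^Y$ weigh at least $2M$ on average, and at least $M$ with probability at least $1/N$. For fixed $Y$, the map $\zeta\mapsto\zeta^Y$ is a bijection of $\Omega$. By Claim~\ref{claim+poisson}, there are at most $N^32^{-m}|\Omega|$ heavy pairs.

Summing~\eqref{eq+path} now gives
\[
\Phi\le\poly(N)\big(\En(f)+2^{-m}|\Omega|\big)+64m^2M\,3^{-\nu}\Phi.
\]
For some $\nu=\bigO(\log m)$, the last term is at most $\Phi/2$.\qed

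\section{Graphs of bounded clique number}
\label{sec+poly}

We now turn to the main result.

\begin{theorem}
\label{thm+poly}
There is $C=\omega^{\bigO(1)}$ such that the Poincar\'e constant and the mixing time of the Glauber dynamics are at most $N^C$ in each of the following cases:
\begin{enumerate}
\item[(a)] $|L(v)|\ge\deg(v)+C\log N$ for every vertex $v$;
\item[(b)] $|L(v)|\ge\Delta+2$ for every vertex $v$.
\end{enumerate}
\end{theorem}

We first describe how a vertex $v$ is removed. Order its neighbours as $w_1,\dots,w_d$. The \emph{witnesses} of $v$ are the following sets of colourings $\eta$ of $G-v$:
\begin{itemize}
\item $s_v$ copies of the set of all colourings;
\item for each $i$ and each $c\in L(w_i)\setminus L(v)$, the set where $\eta(w_i)=c$;
\item for each $i<j$ and each $c\in L(v)$, the set where $\eta(w_i)=\eta(w_j)=c$ and none of $w_{i+1},\dots,w_{j-1}$ has colour $c$.
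\end{itemize}
The vertices required to have colour $c$ are the \emph{members} of the witness, and $w_{i+1},\dots,w_{j-1}$ form its \emph{gap}. Empty witnesses are discarded. The number $a_v(\eta)-s_v$ counts the neighbours whose colour is outside $L(v)$ or repeats an earlier colour. Hence \emph{each $\eta$ lies in exactly $a_v(\eta)$ witnesses}.

A witness $\tau$ is the set of colourings of an instance $I_\tau$. To obtain it, delete $v$ and the members, and remove $c$ from the lists of the gap and of the neighbours of the members. Each list loses at most one colour, and no slack decreases. Every remaining neighbour of $v$ outside the gap gains at least one unit of slack.

A \emph{random witness of $\eta$} is obtained by ordering $N(v)$ uniformly, and then choosing uniformly a witness that contains $\eta$. Suppose that $k\ge2$ neighbours share a colour of $L(v)$. Another neighbour lies in the gap of one of the corresponding $k-1$ witnesses with probability $(k-1)/(k+1)\le(k-1)/3$, and never in two of these gaps. So, for every $\eta$ and every $u\in N(v)$,
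\begin{equation}
\label{eq+gain}
\Pr[u\text{ is deleted or gains slack in }I_\tau]\ge2/3.
\end{equation}

The induction uses a parameter $m\ge4\theta$. Put $\delta=2N2^{-m/\theta}$ and $\xi=10N^2\delta$, and assume that $N\xi\le1$. An instance with $n$ vertices \emph{satisfies $W(P)$} if
\[
\Var(f)\le P\,\mathcal F(f)\quad\text{for all }f:\Omega\to[0,1],\qquad\text{where }\mathcal F(f)=\En(f)+n\xi|\Omega|.
\]
\emph{Rates} are numbers $r_v$ with $\deg(v)\le r_v\le\ell_v$. Given rates, we put
\[
D_u=\sum_{v\in N(u)}r_v,\qquad h=\max_uD_u/s_u.
\]
If there is an edge, then $h\ge1/N$.

\begin{lemma}
\label{lem+step}
There are an absolute constant $c_0$ and $K=\omega^{\bigO(1)}$, with $K\ge32\theta^2$, for which the following holds. Let $I$ have at least one edge, and all its lists of size at least $m$. Suppose that each instance $J$ of the form $I^{v,c}$ or $I_\tau$ satisfies $W(P(J))$, and let $P\ge N^{c_0}$. Then $I$ satisfies $W(P)$ in each of the following cases.
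\begin{enumerate}
\item[(i)] $P(G-v)\le P/K$ for some $v$.
\item[(ii)] There are rates, and numbers $\gamma_v\in[0,\frac12]$ and $\varepsilon_v\in[0,1]$, such that
\[
\sum_vr_v\gamma_v\ge K\Big(h+\sum_vr_v\varepsilon_v\Big).
\]
Moreover, for every $v$ we have $P(I^{v,c})\le(1+\varepsilon_v)P$ and $P(I_\tau)\le2P$, and a random witness of any $\eta$ with $a_v(\eta)\ge\ell_v/\theta$ satisfies $\Expect P(I_\tau)\le(1+\varepsilon_v-\gamma_v)P$.
\end{enumerate}
\end{lemma}

We prove the lemma in the next three subsections. The theorem follows from it by choosing suitable potentials $P$.

\begin{proof}[Proof of Theorem~\ref{thm+poly}(a)]
Use the rates $r_v=\ell_v$. Let $p=\max(\log(2N),12K)$ and $\beta=12K/p\le1$. For any instance, define
\[
\psi_u=(ND_u/s_u)^p,\qquad\Psi=1+\sum_u\psi_u,\qquad P=N^{c_0}\Psi^\beta.
\]
Then $P\le M:=N^{c_0+1+24K}$. Choose $m=\omega^{\bigO(1)}\log N$ with $m\ge\max(p,4\theta)$ and $MN\xi\le\kappa$. We show by induction on $n$ that every instance whose slacks are all at least $m$ satisfies $W(P)$. This class is closed under pinning, so Lemma~\ref{lem+upgrade} then completes the proof.

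If there is no edge, then $\Var\le\En$ by Proposition~\ref{prop+tree}. Otherwise we check case (ii). No $\psi_u$ increases on passing to $I^{v,c}$ or $I_\tau$, so we take $\varepsilon_v=0$. A gain of slack at $u$ multiplies $\psi_u$ by at most $(1+1/s_u)^{-p}\le1-p/(2s_u)$, because $p\le s_u$. By~\eqref{eq+gain} and the inequality $(1-x)^\beta\le1-\beta x$, we can take
\[
\gamma_v=\frac{\beta p}{3\Psi}\sum_{u\in N(v)}\frac{\psi_u}{s_u}\le\frac13.
\]
The largest term of $\Psi$ is $(Nh)^p\ge2^p$. The term $1$ and the terms with $D_u/s_u\le h/2$ are each smaller than it by a factor of at least $2^p$. They therefore sum to at most $\Psi/2$, and
\[
\sum_vr_v\gamma_v=\frac{4K}{\Psi}\sum_u\psi_u\frac{D_u}{s_u}\ge Kh.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm+poly}(b)]
We raise all slacks until part (a) applies, while penalising lists that shrink. By part (a), there are an integer $s^*=\omega^{\bigO(1)}\log N$ and $M_0=N^{\omega^{\bigO(1)}}\ge N^{c_0}$ such that instances with all slacks at least $s^*$ have Poincar\'e constant $M_0$. By Theorem~\ref{thm+almost}, all instances have Poincar\'e constant $M_1=2^{\bigO(\log^2N)}$. Put $\beta=800K\ln K$ and $M=M_0N(N2^{s^*})^\beta$. Choose $k_0=(\omega\log N)^{\bigO(1)}$ so large that for every $k\ge k_0$, with $m=k/4$,
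\[
k\ge8s^*,\qquad\sqrt k\ge18\theta\log N,\qquad e^{\sqrt k/4}\ge M_1,\qquad MN\xi\le\kappa.
\]

\begin{claim}
\label{claim+balanced}
If $k\ge k_0$, then every instance with degrees at most $k$ and lists of size at least $k/2$ satisfies~\eqref{eq+weak}.
\end{claim}
\begin{proof}
For an instance with degrees at most $k$, let $\psi_u=2^{s^*-s_u}$ if $s_u<s^*$, and $\psi_u=0$ otherwise. Let $\psi'_u=\exp((k/2-\ell_u)/\sqrt k)$, and define
\[
\Psi=1+\sum_u\psi_u,\qquad\Psi'=1+\sum_u\psi'_u,\qquad P=M_0\Psi^\beta\Psi'.
\]
The instances in the claim have $P\le M$. So it is enough to prove $W(P)$, by induction on $n$, for all instances with degrees at most $k$. It holds by part (a) if all slacks are at least $s^*$. It also holds if some list has size less than $k/4$, since then $P\ge M_1$. Assume that neither is the case.

Let $y_v=\sum_{u\in N(v)}\psi_u/\Psi$. A gain of slack at least halves $\psi_u$, so $P(G-v)\le e^{-\beta y_v/2}P$. If $\beta y_v\ge2\ln K$ for some $v$, then case (i) of Lemma~\ref{lem+step} applies. Otherwise we check case (ii), with $r_v=\min(\ell_v,k)$.

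A witness multiplies $\Psi^\beta$ by at most $e^{-z}$, where $z=\frac{\beta}{2\Psi}\sum\psi_u$ and the sum is over the neighbours of $v$ outside the gap. We have $z\le\ln K$, so $e^{-z}\le1-z/(2\ln K)$. By~\eqref{eq+gain}, $\Expect z\ge\beta y_v/3$. Thus $\Expect e^{-z}\le1-\gamma_v$, where $\gamma_v=\beta y_v/(6\ln K)\le1/3$.

Losing a colour multiplies $\psi'_u$ by at most $1+2/\sqrt k$. Each vertex is a member of at most two witnesses containing $\eta$. So if $a_v(\eta)\ge\ell_v/\theta$, a random witness of $\eta$ removes a colour from $L(u)$ with probability at most
\[
q(u,v)=\mathbf 1_{u\in N(v)}+\frac{8\theta}{k}|N(u)\cap N(v)|.
\]
Put $\varepsilon_v=\frac{2}{\sqrt k\,\Psi'}\sum_uq(u,v)\psi'_u\le1$. Since $xy\le x+y-1$ for $x\le1\le y$, the required bound on $\Expect P(I_\tau)$ holds. The bounds on $P(I_\tau)$ and $P(I^{v,c})$ hold because $\Psi$ does not increase.

It remains to compare the sums. We have $\sum_vq(u,v)\le9\theta k$, so $\sum_vr_v\varepsilon_v\le18\theta k^{3/2}\le k^2$. Also $h\le k^2$. If $\psi_u>0$, then $\deg(u)\ge k/8$, and so $D_u\ge k^2/32$. As $\sum_u\psi_u\ge\Psi/2$, we obtain
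\[
\sum_vr_v\gamma_v=\frac{\beta}{6\Psi\ln K}\sum_u\psi_uD_u\ge2Kk^2.\qedhere
\]
\end{proof}

Now let all lists have size at least $\Delta+2$. Order the vertices at random. Let $d_j(v)$ be the number of neighbours of $v$ among the last $j$ vertices, and let $k_j=\Delta j/n$. By Chernoff's bound for the hypergeometric distribution and a union bound, there is an order such that for all $v$ and $j$:
\begin{itemize}
\item if $k_j\ge k_0$, then $|d_j(v)-\deg(v)j/n|\le k_j/3$;
\item if $k_j<k_0$, then $d_j(v)\le2k_0$.
\end{itemize}
Pin the vertices in this order as long as $k_j\ge k_0$, where $j$ is the number of vertices left. Whatever colours are used, the degrees are at most $\frac43k_j$, and the lists have size at least $\Delta-\deg(v)+d_j(v)\ge\frac23k_j$. So Claim~\ref{claim+balanced} applies, and every vertex has $\sum_{u\in N(v)}1/\ell_u\le2$.

Once $k_j<k_0$, all degrees are at most $2k_0$, and Theorem~\ref{thm+almost} gives Poincar\'e constant $N^{\bigO(\omega)}$. From then on, pin a vertex with a smallest list. Lemma~\ref{lem+upgrade} completes the proof.
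\end{proof}

\subsection{Forgetting the colour of a vertex}

In the rest of this section, $I$ is as in Lemma~\ref{lem+step} and $f:\Omega\to[0,1]$. We omit the argument $f$ from the quadratic forms. Let $g_v(\eta)$ be the average of $f(\eta,c)$ over $c\in A_v(\eta)$. For a witness $\tau$ of $v$, let $\bar f_\tau$ be the mean of $g_v$ on $\tau$, and put $\rho_v=\sum_\tau|\tau|(\bar f_\tau-\bar f)^2$. We have $\sum_\sigma(f-g_v)^2\le\En_v$, and each $\eta$ lies in $a_v(\eta)$ witnesses. Hence
\begin{equation}
\label{eq+delete}
\Var\le\En_v+\rho_v+\sum_\tau\Var_{I_\tau}(g_v).
\end{equation}

\begin{lemma}
\label{lem+energy}
Summing over the pairs $\{\eta,\eta'\}$ of colourings of $G-v$ that differ at one vertex and both have $a_v\ge\ell_v/\theta$,
\[
\sum\max(a_v(\eta),a_v(\eta'))\,(\nabla g_v)^2\le\En+X_v,\quad\text{where }X_v=8\theta\En_v+\frac{6\theta}{\ell_v}\sum_{u\in N(v)}\En_u.
\]
\end{lemma}
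\begin{proof}
Let $A=A_v(\eta)\cap A_v(\eta')$, $j=|A|$, and $Y=\sum_{c\in A}(f(\eta,c)-f(\eta',c))^2$. Over the pairs that differ at $u$, the quantities $Y$ sum to at most $\En_u$. If the two available sets are equal, then the term of the pair is at most $Y$.

Otherwise $u\in N(v)$, each available set has at most one colour outside $A$, and $j\ge\ell_v/(2\theta)$. Let $\mu$ and $\mu'$ be the averages of $f(\eta,\cdot)$ and $f(\eta',\cdot)$ over $A$. The term is at most
\[
(j+1)(1+1/j)(\mu-\mu')^2+2(j+1)^2\big((g_v(\eta)-\mu)^2+(g_v(\eta')-\mu')^2\big).
\]
The first part is at most $(1+1/j)^2Y\le(1+6\theta/\ell_v)Y$. If $A_v(\eta)=A$, then $g_v(\eta)=\mu$. If $A_v(\eta)=A\cup\{c\}$, then
\[
2(j+1)^2(g_v(\eta)-\mu)^2=2(f(\eta,c)-\mu)^2\le\frac{4\theta}{\ell_v}\sum_{c'\in A_v(\eta)}(f(\eta,c)-f(\eta,c'))^2.
\]
Here $c=\eta'(u)$, so each $(\eta,c)$ occurs for at most $\deg(v)$ pairs. These parts sum to at most $8\theta\En_v$.
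\end{proof}

\subsection{The variance revealed by the witnesses}

The next lemma says that removing vertices reveals variance at a rate comparable to the largest relative rate at which it creates slack.

\begin{lemma}
\label{lem+loss}
For any rates and any orderings of the neighbourhoods,
\[
\sum_vr_v(\pi_v+\rho_v)\le\theta^{\bigO(1)}h\Var+\poly(N)(\En+\delta|\Omega|).
\]
\end{lemma}
\begin{proof}
Subtract $\bar f$ from $f$, so that $f$ has mean zero and $|f|\le1$. A \emph{probe} $\tau$ at $v$ is either a witness of $v$ or a pinning of $v$ to a colour $c$. For a pinning we put $I_\tau=I^{v,c}$, and let $\bar f_\tau$ be the mean of $f$ on it. A pinning has no members, and its gap is $N(v)$. There are $\poly(N)$ probes, and we must bound $\sum_\tau r_v|\Omega(I_\tau)|\bar f_\tau^2$. In such sums, $v$ is the vertex of the probe $\tau$.

\emph{A test function.} A neighbour with a large list takes part in many flips, so we average over its colour. Call $w\in N(v)$ \emph{large} if $\ell_w>\ell_v$, and \emph{small} otherwise. Let $B_\tau$ consist of $v$ and the large members of $\tau$, and let $\Pi_\tau=\prod_{x\in B_\tau}\ell_x$. If $c$ is the colour of $\tau$, then $\Omega(I_\tau)$ is identified with the set $\Theta_\tau$ of colourings of $G-B_\tau$ such that:
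\begin{enumerate}
\item[(1)] the small members have colour $c$, and no vertex of the gap does;
\item[(2)] for each large member $x$, no neighbour of $x$ has colour $c$.
\end{enumerate}
For the $s_v$ trivial witnesses there is no condition. A colouring $\sigma\in\Omega$ \emph{matches} $\tau$ if its restriction lies in $\Theta_\tau$. Let $Z_\tau(\sigma)$ be the number of extensions of this restriction to $B_\tau$. Put $\varphi_\tau(\sigma)=1/Z_\tau(\sigma)$ if $\sigma$ matches $\tau$, and $\varphi_\tau(\sigma)=0$ otherwise. Let $z_\tau=\langle f,\varphi_\tau\rangle/|\Theta_\tau|$, so that $|z_\tau|\le1$.

Both $z_\tau$ and $\bar f_\tau$ are means, over $\Theta_\tau$, of some average of $f$ over extensions to $B_\tau$. The extensions of one colouring form a connected part of the recolouring graph with at most $N^3$ elements. Hence $|\Theta_\tau|(z_\tau-\bar f_\tau)^2\le N^3\En$. It is therefore enough to bound
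\[
S=\sum_\tau r_v|\Theta_\tau|z_\tau^2=\langle f,F\rangle,\qquad\text{where }F=\sum_\tau r_vz_\tau\varphi_\tau.
\]

\emph{The effect of a flip.} For a flip $e$ and $x\in B_\tau$, let $d_{\tau,x}(e)=(i_x+j_x/\ell_x)/\Pi_\tau$, where $i_x,j_x\in\{0,1\}$ are as follows.
\begin{itemize}
\item $i_v=1$ if one end of $e$ matches $\tau$ and the other violates (1).
\item For a large member $x$, $i_x=1$ if one end matches $\tau$ and the other violates (2) at $x$.
\item $j_x=1$ if both ends match $\tau$, but they use different subsets of $L(x)$ on $N(x)\setminus B_\tau$.
\end{itemize}
Call a colouring \emph{good} if $a_u\ge\ell_u/\theta$ for all $u$. By Lemma~\ref{lem+avail}, at most $\delta|\Omega|$ colourings are not good. A good colouring has $a_x\ge4$, and so $Z_\tau\ge\prod_x(a_x-2)\ge\Pi_\tau/(2\theta)^3$. A flip involves only two colours, so if both ends match $\tau$, then $|\nabla Z_\tau|\le\sum_x2j_x\Pi_\tau/\ell_x$. Thus a flip between good colourings satisfies
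\begin{equation}
\label{eq+grad}
|\nabla\varphi_\tau|\le2(2\theta)^6\sum_{x\in B_\tau}d_{\tau,x}(e).
\end{equation}
We claim the following two bounds, in the second of which $T$ is the tree of $e$:
\begin{equation}
\label{eq+schur}
\sum_ed_{\tau,x}(e)\le4\ell_x|\Theta_\tau|,\qquad\qquad\sum_\tau\sum_{x\in B_\tau}r_v\ell_xd_{\tau,x}(e)\le60h\,s(T).
\end{equation}

\emph{The first bound.} At most $\Pi_\tau|\Theta_\tau|$ colourings match $\tau$. From its matching end, a flip with $i_x=1$ gives the colour $c$ to a neighbour of $x$, or else $x=v$ and it recolours a small member. There are at most $3\ell_x$ such flips from each colouring. From one of its ends, a flip with $j_x=1$ gives a neighbour of $x$ a new colour in $L(x)$. There are at most $\ell_x^2$ such flips from each colouring.

\emph{The second bound.} Let $\alpha$ be the pair of colours of $e$. Fix an end $\sigma$ of $e$, and consider only the probes that it matches. The \emph{mass} of a probe is $\ell_v/\Pi_\tau$. For $w\in N(v)$ and $c\in L(w)$, give $(w,c)$ the mass $1/\ell_w$ if $w$ is large, and the mass $\mathbf 1_{\sigma(w)=c}$ if $w$ is small. The mass of a probe is then the product of the masses of its members. For fixed $w$, the masses of the pairs $(w,c)$ sum to $1$. For fixed $c$, those with $w$ large sum to at most $1$.

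If a witness has a member $w$ and also a small member $w'$, then $w'$ is the nearest neighbour of colour $c$ to the left or to the right of $w$ in the ordering. This gives the first of the three facts below, and the other two follow in the same way.
\begin{itemize}
\item The witnesses of $v$ with colour $c$ and member $w$ have total mass at most $3$ times the mass of $(w,c)$.
\item All the probes at $v$ have total mass at most $s_v+\ell_v+3\deg(v)\le5\ell_v$.
\item The probes at $v$ with colour $c$ that have a given vertex as a small member or in their gap have total mass at most $3+2\cdot2+1=8$.
\end{itemize}
Now $d_{\tau,x}(e)=0$ unless $x$ has a neighbour in $T$, and $i_x=0$ unless the colour of $\tau$ is in $\alpha$. Fix $x$. By the last two facts, the terms with $v=x$ sum to at most $(16+5)\,r_x|T\cap N(x)|$. By the first fact, the terms in which $x$ is a large member sum to at most
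\[
\sum_{v\in N(x)}\frac{r_v\ell_x}{\ell_v}\Big(\frac6{\ell_x}+\frac3{\ell_x}\Big)\le9\deg(x)\le9r_x.
\]
Summing over $x$ and over both ends of $e$ gives at most $60\sum_{u\in T}D_u\le60h\,s(T)$. This proves~\eqref{eq+schur}.

\emph{Conclusion.} By~\eqref{eq+grad}, Cauchy--Schwarz and the second bound, a flip between good colourings satisfies
\[
\frac{(\nabla F)^2}{s(T)}\le\theta^{\bigO(1)}h\sum_\tau\sum_{x\in B_\tau}r_vz_\tau^2\,\frac{d_{\tau,x}(e)}{\ell_x}.
\]
By the first bound, these terms sum to at most $\theta^{\bigO(1)}hS$. There are at most $N\delta|\Omega|$ other flips, and $|F|\le\poly(N)$. Proposition~\ref{prop+tree} gives
\[
S^2\le\Var\cdot\Var(F)\le\Var\cdot\big(\theta^{\bigO(1)}hS+\poly(N)\delta|\Omega|\big).
\]
Since $h\ge1/N$, this implies $S\le\theta^{\bigO(1)}h\Var+\poly(N)\delta|\Omega|$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem+step}}

Call a colouring $\eta$ of $G-v$ \emph{poor} if $a_v(\eta)<\ell_v/\theta$. By Lemma~\ref{lem+avail}, the sum of $a_v(\eta)$ over the poor $\eta$ is at most $\delta|\Omega|$. In $G-v$ or in $I_\tau$, the quantity $\mathcal F(g_v)$ has one term for each pair of colourings that differ at one vertex, and one term of size at most $(n-1)\xi$ for each colouring. The terms that involve a given colouring sum to at most $2N$.

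In case (i), Lemma~\ref{lem+energy} and these remarks give
\[
\ell_v\mathcal F_{G-v}(g_v)\le\theta\big(\En+X_v+(n-1)\xi|\Omega|\big)+2N^2\delta|\Omega|\le15\theta^2\mathcal F.
\]
Hence $\Var\le\En_v+\ell_v\Var_{G-v}(g_v)\le(1+15\theta^2P/K)\mathcal F\le P\mathcal F$.

In case (ii), suppose for a contradiction that $\Var>P\mathcal F$. By~\eqref{eq+pin}, we have $\Var\le\pi_v+(1+\varepsilon_v)P(\mathcal F-\En_v)$, and so
\begin{equation}
\label{eq+one}
P\En_v\le\pi_v+\varepsilon_v\Var.
\end{equation}

Next, apply $W(P(I_\tau))$ to each term of the sum in~\eqref{eq+delete}, and average over the orderings of $N(v)$. From now on $\rho_v$ denotes its average. Bound the coefficient of a pair $\{\eta,\eta'\}$ by summing over all the witnesses that contain $\eta$. By the hypothesis and Lemma~\ref{lem+energy}, the terms without a poor colouring contribute at most
\[
(1+\varepsilon_v-\gamma_v)P\big(\En+X_v+(n-1)\xi|\Omega|\big).
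\]
The other terms contribute at most $4NP\delta|\Omega|\le\frac12P\xi|\Omega|$. Therefore $\Var\le\En_v+\rho_v+(1+\varepsilon_v-\gamma_v)P(\mathcal F+X_v)$, and so
\begin{equation}
\label{eq+two}
\gamma_v\Var\le\rho_v+\varepsilon_v\Var+P(\En_v+2X_v).
\end{equation}

Since $\deg(v)\le r_v\le\ell_v$, we have $\sum_vr_vX_v\le14\theta\sum_vr_v\En_v$. Multiply~\eqref{eq+two} by $r_v$, sum over $v$, and use~\eqref{eq+one}:
\[
\Var\sum_vr_v\gamma_v\le30\theta\Big(\sum_vr_v(\pi_v+\rho_v)+\Var\sum_vr_v\varepsilon_v\Big).
\]
If $c_0$ is large enough, then the last term of Lemma~\ref{lem+loss} is at most $P\mathcal F/N\le h\Var$. Dividing by $\Var$, we obtain $\sum_vr_v\gamma_v\le\theta^{\bigO(1)}(h+\sum_vr_v\varepsilon_v)$. For a large enough $K=\omega^{\bigO(1)}$, this contradicts the hypothesis.\qed

\section{Conclusion}

Two gaps separate these results from Conjecture~\ref{conj}. The first is the additive $\log N$ in Theorem~\ref{thm+poly}(a). The potential used there needs $p\le s_u$. In part (b) we could pay for the first $\bigO(\log N)$ units of slack at all vertices together, because the vertices that need them have lists of comparable size. We do not know how to do this at many scales at once.

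The second gap is the dependence on the clique number, which enters only through Lemma~\ref{lem+avail}. Inside a large clique few colours are available, and the same members can occur in the witnesses of many vertices. A different way of removing such vertices seems to be needed.

\end{document}
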